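\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Cubically many skew lines]{Cubically many skew lines on surfaces with rational double points (characteristic $p$)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every power $q$ of a prime $p$, we construct a surface of degree $d=2q+2$
in $\PP^3$ in characteristic $p$ which has only rational double points
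and contains $(q+1)(q^2+1)$ pairwise skew lines in its smooth locus.
Over $\C$, Miyaoka's inequality allows only $2d(d-2)$ such lines.
It follows that in each positive characteristic the optimal exponent of $d$
in a bound for the number of skew lines on surfaces with rational double points is $3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

How many pairwise skew lines fit on a surface of degree $d$ in $\PP^3$?
Over $\C$, Miyaoka \cite[\S 2.2]{Miyaoka} proved that a smooth surface of degree $d\geq 4$
contains at most $2d(d-2)$ of them.
His argument, applied to the minimal resolution,
gives the same bound for surfaces with rational double points.
The bound is attained for $d=4$ \cite{Nikulin} and $d=8$ \cite{Bonnafe}.
Its order of growth is correct,
as Rams \cite{Rams} found surfaces with $d(d-2)+2$ skew lines (see also \cite{BS}).

In characteristic $p>d$, the flecnodal divisor still gives a quadratic bound,
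even for the number of all lines \cite{BR}, \cite{Kollar}.
For smaller $p$, the total number of lines can be of order $d^4$,
as on the Fermat surface of degree $q+1$ with $q$ a power of $p$ (see \cite{PRS}).
Skew lines on this surface have been studied at length in finite geometry (see \cite{BD+}),
but the known families, such as the one of size $(3q^2+1)/2$ for odd $q$ from \cite{ACE},
grow only quadratically.
We know of no earlier sequence of surfaces with at most rational double points,
in any characteristic, on which the number of skew lines grows faster than $d^2$.
We show here that Miyaoka's bound in fact fails by a full power of $d$:

\begin{Theorem}
\label{thm}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $q=p^e$ with $e\geq 1$.
There is a normal surface $S\subset\PP^3_k$ of degree $d=2q+2$ such that
\begin{enumerate}
\item[(i)] $S$ has exactly $d^2$ singular points, all rational double points of type $A_{q-1}$;
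\item[(ii)] the smooth locus of $S$ contains
\[
(q+1)(q^2+1)=\tfrac18\, d\,(d^2-4d+8)
\]
pairwise skew lines.
\end{enumerate}
\end{Theorem}

The surface is given by an explicit equation in Section \ref{s:pencil}.
It carries a base point free pencil of curves,
and we shall see in Section \ref{s:lines} that $q+1$ members of this pencil contain $q^2+1$ skew lines each.
Section \ref{s:sing} determines the singularities and completes the proof of Theorem \ref{thm}.

Let $s_p(d)$ be the maximal number of pairwise skew lines on a surface of degree $d\geq 3$ in $\PP^3$
with at most rational double points, over algebraically closed fields of characteristic $p$.
In Section \ref{s:upper} we combine Theorem \ref{thm} with the standard estimate by the Picard number.
This determines the optimal exponent:

\begin{Theorem}
\label{thm:growth}
For every prime $p$, one has
\[
\frac18\;\leq\;\limsup_{d\to\infty}\frac{s_p(d)}{d^3}\;\leq\;1.
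\]
\end{Theorem}

Our lines avoid the double points, but the construction cannot do without these points (Remark \ref{rem:rigid}).
We do not decide whether a quadratic bound holds for smooth surfaces in all characteristics.

\section{A pencil of curves}
\label{s:pencil}

Throughout, $k$ and $q$ are as in Theorem \ref{thm}. We fix two constants
\[
\eps\in\F_{q^2}\setminus\F_q,\qquad c\in k\setminus\F_{q^2},
\]
and write $\beps=\eps^q$. Thus $\beps\neq\eps$ and $\beps^q=\eps$.
The choice of $c$ guarantees that
\begin{equation}
\label{eq:c}
c\neq 0,\qquad c^{q+1}\neq 1,\qquad c^q\eps\neq c\beps,\qquad c^q\eps\neq\beps,
\end{equation}
since each of the corresponding equalities would put $c$ in $\F_{q^2}$.

Let $x,y,z,w$ be homogeneous coordinates of $\PP^3$,
and denote their $(q+1)$-st powers by $X,Y,Z,W$.
Consider the following forms of degree $q+1$:
\begin{align*}
a&=c^q(X+\eps Z)+Y+W/\eps, & H_1&=xy^q+zw^q,\\
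b&=c\,(X+\beps Z)+Y+W/\beps, & H_2&=x^qy+z^qw.
\end{align*}
Since $c^{q+1}\neq1$, there are unique forms $G_1,G_2$ with
\begin{equation}
\label{eq:G}
a=G_1+c^qG_2,\qquad b=c\,G_1+G_2.
\end{equation}
The surface of Theorem \ref{thm} is
\[
S=S_{c,\eps}=\{F=0\}\subset\PP^3,\qquad F=G_1G_2-H_1H_2.
\]

\begin{Lemma}
\label{lem:free}
The forms $G_1,G_2,H_1,H_2$ have no common zero in $\PP^3$.
\end{Lemma}

\begin{proof}
At a common zero we have $a=b=H_1=H_2=0$.

Suppose first that some coordinate vanishes.
Then $H_1=0$ gives $xy=zw=0$.
Hence $a=b=0$ is a linear system in one of the pairs $(X,Z)$, $(Y,W)$, $(X,W)$, $(Y,Z)$,
the other two unknowns being zero.
The respective determinants are
\[
c^{q+1}(\beps-\eps),\qquad \frac{\eps-\beps}{\eps\beps},\qquad
\frac{c^q\eps-c\beps}{\eps\beps},\qquad c\beps-c^q\eps .
\]
They are nonzero by \eqref{eq:c}, so all four coordinates vanish, which is absurd.

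Now suppose that $xyzw\neq0$.
The product of the equations $xy^q=-zw^q$ and $x^qy=-z^qw$ is $XY=ZW$,
and the $(q+1)$-st power of the first one is $XY^q=ZW^q$.
Therefore $\alpha=X/Z=W/Y$ satisfies $\alpha^q=\alpha$.
Substituting $X=\alpha Z$ and $W=\alpha Y$, we get
\[
\eps\, a=(\alpha+\eps)(Y+c^q\eps Z),\qquad \beps\, b=(\alpha+\beps)(Y+c\beps Z).
\]
The first factors are nonzero because $\eps\notin\F_q$.
So $a=b=0$ implies $(c^q\eps-c\beps)Z=0$, contrary to \eqref{eq:c}.
\end{proof}

For $t\in k^*$ we put
\[
C_t=\{G_1=tH_1,\; H_2=tG_2\}\subset S.
\]
At a point of $C_t\cap C_{t'}$ with $t\neq t'$, the forms $H_1,G_2$ vanish, and then so do $G_1,H_2$.
By Lemma \ref{lem:free},
\begin{equation}
\label{eq:disjoint}
C_t\cap C_{t'}=\emptyset\qquad\text{for } t\neq t'.
\end{equation}
Since $c^{q+1}\neq1$, we may also define $C_t$ by the two forms
\begin{align*}
f_t&=(G_1-tH_1)+c^q(G_2-H_2/t)=a-tH_1-c^qH_2/t,\\
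g_t&=c\,(G_1-tH_1)+(G_2-H_2/t)=b-ctH_1-H_2/t.
\end{align*}
Everything below rests on the following identities, which one checks by expanding:
\begin{align}
f_t&=(y-tx)\Bigl(y^q-\frac{c^q}{t}x^q\Bigr)
+\frac1\eps\,(w-\eps tz)\Bigl(w^q-\frac{c^q\eps}{t}z^q\Bigr),\label{eq:f}\\
g_t&=(y-ctx)\Bigl(y^q-\frac1t x^q\Bigr)
+\frac1\beps\,(w-c\beps tz)\Bigl(w^q-\frac{\beps}{t}z^q\Bigr).\label{eq:g}
\end{align}

For later use, we note a symmetry between the two forms.

\begin{Lemma}
\label{lem:sym}
Let a prime mark the objects attached to the constants $c'=1/c$ and $\eps'=\beps$.
The substitution $(x,y,z,w)\mapsto(x,cy,z,cw)$ transforms
\[
(G_1,\,G_2,\,H_1,\,H_2)\quad\text{into}\quad(c^qG_1',\;c\,G_2',\;c^qH_1,\;c\,H_2).
\]
In particular, it maps $S'$ isomorphically onto $S$, and $C_t'$ onto $C_t$.
\end{Lemma}

\begin{proof}
The claim is clear for $H_1$ and $H_2$.
The forms $a$ and $b$ become $c^{q+1}b'$ and $c^{q+1}a'$, respectively. Since
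\[
c^{q+1}b'=c^qG_1'+c^q(c\,G_2'),\qquad c^{q+1}a'=c\,(c^qG_1')+c\,G_2',
\]
the claim for $G_1$ and $G_2$ follows from \eqref{eq:G}.
\end{proof}

\section{Skew lines}
\label{s:lines}

In this section we assume that $t^{q+1}=1$. There are $q+1$ such values of $t$.
The linear forms
\begin{equation}
\label{eq:uv}
u_1=y-tx,\quad u_2=w-\eps tz,\qquad v_1=y-ctx,\quad v_2=w-c\beps tz
\end{equation}
are coordinates of $\PP^3$, because $c\neq1$ and $c\beps\neq\eps$.
As $1/t=t^q$, the identities \eqref{eq:f} and \eqref{eq:g} become
\begin{equation}
\label{eq:special}
f_t=u_1v_1^q+u_2v_2^q/\eps,\qquad g_t=v_1u_1^q+v_2u_2^q/\beps.
\end{equation}
For $\xi=[\xi_1:\xi_2]\in\PP^1(\F_{q^2})$, with $\xi_1,\xi_2\in\F_{q^2}$,
let $\ell_{t,\xi}$ be the line parametrised by
\begin{equation}
\label{eq:line}
[u_1:u_2:v_1:v_2]=[\,r\xi_1:\,r\eps\xi_2:\,-s\xi_2^q:\,s\xi_1^q\,],\qquad [r:s]\in\PP^1.
\end{equation}

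\begin{Proposition}
\label{prop:lines}
The $(q+1)(q^2+1)$ lines $\ell_{t,\xi}$, where $t^{q+1}=1$ and $\xi\in\PP^1(\F_{q^2})$,
lie on $S$ and are pairwise skew.
\end{Proposition}

\begin{proof}
Insert \eqref{eq:line} into \eqref{eq:special}. Using $\xi_i^{q^2}=\xi_i$, we obtain
\[
f_t=rs^q(-\xi_1\xi_2+\xi_2\xi_1)=0,\qquad g_t=sr^q(-\xi_2^q\xi_1^q+\xi_1^q\xi_2^q)=0.
\]
Hence $\ell_{t,\xi}\subset C_t\subset S$,
and lines with different values of $t$ are disjoint by \eqref{eq:disjoint}.

Now fix $t$. At any point of $\ell_{t,\xi}$, at least one of the ratios
\[
[u_1:u_2]=[\xi_1:\eps\xi_2],\qquad [v_1:v_2]=[-\xi_2^q:\xi_1^q]
\]
is defined, and either of them determines $\xi$.
Thus lines with the same $t$ and different $\xi$ are disjoint as well.
\end{proof}

\begin{Remark}
For a single $t$, the configuration is classical.
It is a regular spread of $\PP^3(\F_q)$, for a suitable $\F_q$-structure on $\PP^3$,
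with the two directrices $\{u_1=u_2=0\}$ and $\{v_1=v_2=0\}$.
Skew transversals to two fixed lines also make up the examples of Rams \cite{Rams}.
The extra factor of $d$ arises from placing $q+1$ such spreads, with varying directrices,
in different members of one pencil.
\end{Remark}

\begin{Remark}
The polynomial $F$ is a quadratic form in $x,y,z,w$ whose coefficients are $q$-th powers.
Evaluating these coefficients at a point $P\in S$ gives a quadric through $P$.
Any line through $P$ on this quadric has contact of order at least $q$ with $S$ at $P$.
For $q\geq4$, every point of $S$ is therefore flecnodal,
which explains why the flecnodal divisor imposes no bound here.
\end{Remark}

\section{Singularities}
\label{s:sing}

By a singular point of $S$ we mean a common zero of $F$ and its four partial derivatives.
We shall use repeatedly that $q$-th powers have zero differential, so that $dX=x^q\,dx$, and so on.

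\begin{Lemma}
\label{lem:types}
At a singular point of $S$, exactly one of the following holds:
\[
\text{\rm (I)}\quad G_1=c^qG_2\neq0,\qquad\qquad \text{\rm (II)}\quad G_2=c\,G_1\neq0.
\]
\end{Lemma}

\begin{proof}
The two conditions exclude each other since $c^{q+1}\neq1$.
Fix a coordinate vector of a singular point $P$ and evaluate all forms there.
Define $\lambda,\mu\in k$ by
\[
G_2=\lambda+c\mu,\qquad G_1=c^q\lambda+\mu.
\]
We have to show that exactly one of $\lambda,\mu$ vanishes.
By \eqref{eq:G}, the differential of $F$ at $P$ is
\begin{equation}
\label{eq:dF}
dF=\lambda\,da+\mu\,db-H_2\,dH_1-H_1\,dH_2.
\end{equation}
Its vanishing amounts to the two systems
\[
\begin{pmatrix} c^q\lambda+c\mu & -H_2\\ -H_1 & \lambda+\mu\end{pmatrix}
\begin{pmatrix}x^q\\ y^q\end{pmatrix}=0,
\qquad
\begin{pmatrix} c^q\eps\lambda+c\beps\mu & -H_2\\ -H_1 & \lambda/\eps+\mu/\beps\end{pmatrix}
\begin{pmatrix}z^q\\ w^q\end{pmatrix}=0.
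\]
Since $P\in S$, we have
\[
H_1H_2=G_1G_2=c^q\lambda^2+(1+c^{q+1})\lambda\mu+c\mu^2.
\]
Hence the determinants of the two matrices are
\[
-(c-1)^{q+1}\lambda\mu\qquad\text{and}\qquad -(c\beps/\eps-1)^{q+1}\lambda\mu.
\]
At least one of them vanishes, and $c\notin\F_{q^2}$, so $\lambda\mu=0$.

Suppose that $\lambda=\mu=0$.
Then $G_1=G_2=0$, so $H_1\neq0$ or $H_2\neq0$ by Lemma \ref{lem:free}.
The two systems give $x=z=0$ in the first case and $y=w=0$ in the second.
Either way $H_1=H_2=0$, a contradiction.
\end{proof}

The isomorphism of Lemma \ref{lem:sym} maps the singular points of type (I) on $S'$
bijectively to those of type (II) on $S$.
Since $c',\eps'$ satisfy the same assumptions as $c,\eps$,
it is enough to study type (I).

\begin{Lemma}
\label{lem:points}
The singular points of type {\rm (I)} are the $2(q+1)^2$ points
\[
P=[\,1:\,c\tau:\,z:\,c\beps\tau z\,],
\]
where
\begin{equation}
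\label{eq:P}
T:=\tau^{q+1}\in\{1,\;c^{-(q+1)}\},\qquad z^{q+1}=\frac{1-cT}{cT\beps-\eps}.
\end{equation}
Such a point lies on $C_t$ for $t=\tau^{-q}$.
\end{Lemma}

\begin{proof}
Let $P\in S$ satisfy (I).
Then $H_1H_2\neq0$ at $P$, and $P$ lies on $C_t$ for $t=G_1/H_1=H_2/G_2\in k^*$.
Conversely, a point of some $C_t$ with $G_1=c^qG_2$ satisfies (I) by Lemma \ref{lem:free}.
At such a point, \eqref{eq:dF} holds with $\mu=0$, $H_2=t\lambda$ and $H_1=c^q\lambda/t$,
so that $dF=\lambda\,df_t$ with $\lambda\neq0$.
Thus we are looking for the solutions, with $t\in k^*$, of
\[
df_t=0,\qquad f_t=g_t=0,\qquad tH_1=c^qH_2/t.
\]
Here $df_t$ is taken for fixed $t$, and the last equation expresses $G_1=c^qG_2$ on $C_t$.

Write $t=\tau^{-q}$ and $T=\tau^{q+1}$.
By \eqref{eq:f}, the condition $df_t=0$ says that the second factor of each summand vanishes, that is,
\begin{equation}
\label{eq:yw}
y=c\tau x,\qquad w=c\beps\tau z.
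\end{equation}
This implies $f_t=0$. Put $U=X+\beps Z$ and $V=X+\eps Z$.
From \eqref{eq:yw} and \eqref{eq:g} we compute
\[
tH_1=c^qV,\qquad H_2/t=cTU,\qquad g_t=c\,(T-1)(c^qV-U).
\]
So the remaining conditions are
\begin{equation}
\label{eq:UV}
V=cTU,\qquad (T-1)(c^{q+1}T-1)\,U=0.
\end{equation}
If $U$ were zero, then $V$ would be zero too, giving $x=z=0$ and then $y=w=0$.
Hence $U\neq0$ and $T\in\{1,c^{-(q+1)}\}$.
The first equation of \eqref{eq:UV} reads
\[
(1-cT)X=(cT\beps-\eps)Z.
\]
Both coefficients are nonzero, since $cT\in\{c,c^{-q}\}$ does not lie in $\F_{q^2}$.
Therefore $xz\neq0$, and we may normalise $x=1$ to get \eqref{eq:P}.
There are $2(q+1)$ values of $\tau$ and, for each of them, $q+1$ values of $z$.
Different pairs $(\tau,z)$ give different points.
\end{proof}

\begin{Lemma}
\label{lem:A}
Each singular point of type {\rm (I)} is a rational double point of type $A_{q-1}$.
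\end{Lemma}

\begin{proof}
Let $P$ be as in Lemma \ref{lem:points}. We work in the chart $x=1$ and now treat $t$ as a fourth variable.
Near $P$ the functions $G_1$ and $H_1$ are invertible.
Eliminating $t=G_1/H_1$ from the ideal
\[
(f_t,\,g_t)=(G_1-tH_1,\;G_2-H_2/t)
\]
leaves the single equation $F/G_1$.
So the germ $(S,P)$ is isomorphic to a germ of the scheme $\{f_t=g_t=0\}$ in $\A^4$, with coordinates $y,z,w,t$.
Its base point, which we again call $P$, satisfies
\[
y=cTt,\qquad w=cT\beps tz,
\]
because $\tau=Tt$ there. Introduce the functions
\[
m_1=y^q-c^q/t,\qquad m_2=y-t+z^q(w-\eps tz),\qquad m_3=w-\beps yz.
\]
All three vanish at $P$; for $m_2$ this follows from \eqref{eq:P}.
Since
\[
w^q-c^q\eps z^q/t=\eps z^qm_1+m_3^q,
\]
the identity \eqref{eq:f} takes the form
\begin{equation}
\label{eq:normal}
f_t=m_1m_2+\frac{w-\eps tz}{\eps}\;m_3^q.
\end{equation}
The coefficient of $m_3^q$ is a unit, as its value at $P$ is $(cT\beps-\eps)tz/\eps$.

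We claim that $m_1,m_2,m_3,g_t$ are local coordinates of $\A^4$ at $P$.
The differential $dm_1$ is a nonzero multiple of $dt$.
So the equations $dm_1=dm_3=0$ cut out the plane
\[
dt=0,\qquad dw=\beps z\,dy+cT\beps t\,dz
\]
in the tangent space at $P$.
On this plane we find, using \eqref{eq:g} and $V=cTU$,
\begin{align*}
dm_2&=dy+z^q(dw-\eps t\,dz)\\
&=U\,dy+(cT\beps-\eps)\,tz^q\,dz,\\[1mm]
t\,dg_t&=(c^q-1)\,dy+(c^q\eps-\beps)\,z^q\,(dw/\beps-ct\,dz)\\
&=(c^{q+1}T-1)\,U\,dy+c\,(T-1)(c^q\eps-\beps)\,tz^q\,dz.
\end{align*}
Both coefficients of $dm_2$ are nonzero.
Exactly one coefficient of $dg_t$ is nonzero, by \eqref{eq:c} and \eqref{eq:P}.
Hence the two forms are independent, and the claim follows.

After setting $g_t=0$ and absorbing a unit into $m_1$,
equation \eqref{eq:normal} gives
\[
\widehat\OO_{S,P}\cong k[[m_1,m_2,m_3]]/(m_1m_2+m_3^q),
\]
which is a singularity of type $A_{q-1}$.
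\end{proof}

\subsection*{Proof of Theorem \ref{thm}}

By Lemmas \ref{lem:sym} and \ref{lem:types}--\ref{lem:A},
the scheme $S=\{F=0\}$ has exactly $4(q+1)^2=d^2$ singular points, all of type $A_{q-1}$.
In particular $S$ is a hypersurface of degree $d=2q+2$ with isolated singularities,
so it is irreducible and normal. This proves (i).

In view of Proposition \ref{prop:lines}, it remains to show that no line $\ell_{t,\xi}$ contains a singular point.
Let $t^{q+1}=1$, and let $P\in C_t$ be a singular point of $S$. Put
\[
\theta=\frac{c\beps-\eps}{c-1}\in k^*.
\]
Suppose that $P$ is of type (I).
By \eqref{eq:disjoint}, the parameter $\tau$ of Lemma \ref{lem:points} satisfies $\tau^{-q}=t$,
so $T=1$ and $\tau=t$.
In the coordinates \eqref{eq:uv}, we then have at $P$
\[
v_1=v_2=0,\qquad u_2/u_1=\theta z/x,\qquad (z/x)^{q+1}=-1/\theta.
\]
Suppose next that $P$ is of type (II).
Replacing $(c,\eps)$ by $(1/c,\beps)$ does not change $\theta$.
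By Lemma \ref{lem:sym}, we get $y=tx$ and $w=\eps tz$, and thus
\[
u_1=u_2=0,\qquad v_2/v_1=\theta z/x,\qquad (z/x)^{q+1}=-1/\theta.
\]
In both cases, \eqref{eq:line} shows that $P$ can lie on a line $\ell_{t,\xi}$ only if $\theta z/x\in\F_{q^2}$.
Then the norm $(\theta z/x)^{q+1}=-\theta^q$ lies in $\F_q$, and so does $\theta$.
But this gives
\[
c=\frac{\theta-\eps}{\theta-\beps}\in\F_{q^2},
\]
contrary to the choice of $c$. This proves (ii).
\qed

\begin{Example}
For $d=2q+2$, Miyaoka's bound equals $8q(q+1)$, so it is exceeded exactly when $q\geq8$.
The first case is a surface of degree $18$ in characteristic $2$ with $585$ skew lines,
where the complex bound is $576$.
For prime $q$, the characteristic $p=d/2-1$ is only about a factor of two below the range $p>d$
in which quadratic bounds hold.
In all cases we may take $c\in\F_{q^4}$; then $S$ and the lines $\ell_{t,\xi}$ are defined over $\F_{q^4}$.
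\end{Example}

\begin{Remark}
\label{rem:rigid}
By B\'ezout's theorem, a surface of degree less than $(q^2+1)/2$ which contains all the lines $\ell_{t,\xi}$
has $S$ as a component.
So for $q\geq5$ the surface cannot be smoothed while keeping these lines.
\end{Remark}

\section{Upper bound}
\label{s:upper}

The following estimate is standard.
For smooth quartics it is the bound of $21$ skew lines noted in \cite[\S 3]{RS},
and the same argument applies in every degree.

\begin{Lemma}
\label{lem:upper}
Let $S\subset\PP^3_k$ be any surface of degree $d\geq3$ with at most rational double points.
Then $S$ contains at most $(d-1)(d^2-3d+3)$ pairwise skew lines.
\end{Lemma}

\begin{proof}
Let $\tilde S\to S$ be the minimal resolution, and let $H$ be the pull-back of the hyperplane class.
Since the singularities are rational double points (see \cite{Artin}),
we have $K_{\tilde S}=(d-4)H$ and $H^i(\OO_{\tilde S})=H^i(\OO_S)$ for all $i$.
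Thus $K_{\tilde S}^2$ and $\chi(\OO_{\tilde S})$ are the same as for a smooth surface of degree $d$,
and Noether's formula gives
\[
c_2(\tilde S)=d\,(d^2-4d+6).
\]
As $H^1(\OO_{\tilde S})=0$, the $\ell$-adic Betti numbers satisfy $b_1=b_3=0$ and $b_2=c_2(\tilde S)-2$.

The strict transforms of $N$ skew lines are disjoint smooth rational curves.
By adjunction, each has self-intersection $2-d<0$.
They span a negative definite sublattice of rank $N$ in the N\'eron--Severi group,
which also contains the class $H$ of positive square.
The inequality $\rho\leq b_2$ of Igusa \cite{Igusa} now yields
\[
N\leq\rho(\tilde S)-1\leq c_2(\tilde S)-3=(d-1)(d^2-3d+3).\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{thm:growth}}

Lemma \ref{lem:upper} gives $s_p(d)<d^3$ for all $d\geq3$.
Theorem \ref{thm} gives $s_p(d)\geq d(d^2-4d+8)/8$ for all $d=2p^e+2$ with $e\geq1$.
Letting $e\to\infty$ proves the claim.
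\qed

\begin{Remark}
Miyaoka's bound is an instance of the logarithmic Bogomolov--Miyaoka--Yau inequality.
Let $\tilde S$ be the minimal resolution of the surface from Theorem \ref{thm},
and let $D$ be the smooth divisor formed by its $N=(q+1)(q^2+1)$ skew lines.
The logarithmic Chern numbers of $(\tilde S,D)$ are
\[
\bar c_1^{\,2}=d(d-4)^2+N(d-6),\qquad \bar c_2=d(d^2-4d+6)-2N.
\]
Their ratio is asymptotic to $d/6$,
although $\tilde S$ itself has the Chern numbers of a smooth complex surface in $\PP^3$.
\end{Remark}

\end{document}
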